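\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\TZ}{\mathrm{TZ}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surface tension formulas]{The Kirkwood--Buff and Triezenberg--Zwanzig formulas for the Widom--Rowlinson fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kirkwood--Buff and Triezenberg--Zwanzig formulas for the surface tension converge and agree for the three-dimensional Widom--Rowlinson mixture in a gravitational field, at every activity. As the field is switched off, their common value decreases to the excess free energy of the interface. At large activity this limit is the usual, positive, surface tension.
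\end{abstract}

\maketitle

\section{Introduction}

Consider in $\R^3$ a mixture of two species of particles, labelled by $a=\pm$. A configuration is a pair $\om=(\om_+,\om_-)$ of locally finite sets, and a \emph{conflict} is a pair of unlike particles at distance less than $1$. The Widom--Rowlinson model \cite{WR} forbids conflicts and has no other interaction. Let $v_a(x)$ be the indicator of the event that $\om_{-a}$ has no points in the open ball $B(x,1)$. Given locally bounded \emph{activities} $\z_\pm\ge0$ on $\R^3$, we call $\mu$ a \emph{Gibbs measure} if, for each $a$, the law of $\om_a$ given $\om_{-a}$ is Poisson with intensity $\z_av_a$. This is equivalent to the DLR equations, see \cite{NZ}. The correlation functions of $\mu$ are
\begin{equation}\label{eq:corr}
\rho_{a_1\dots a_k}(x^1,\dots,x^k)=\chi\,\prod_j\z_{a_j}(x^j)\;\mu\Big(\prod_j v_{a_j}(x^j)\Big),
\end{equation}
where $\chi=0$ if the labelled points contain a conflict, and $\chi=1$ otherwise. We put
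\[
h_{ab}(x,y)=\rho_{ab}(x,y)-\rho_a(x)\rho_b(y),\qquad G=\sum_{a,b}ab\,h_{ab}.
\]

If $\z_+=\z_-=z$ is a large constant, the mixture separates into two phases, see \cite{Ruelle}, \cite{CCK}. To keep the interface near the plane $x_3=0$ one applies a gravitational field, that is, one takes the activities
\begin{equation}\label{eq:grav}
z_a(x)=z\,e^{agx_3},\qquad x=(x',x_3),\quad 0<g\le1.
\end{equation}
The theory of capillarity \cite[Ch.~4]{RW} offers two microscopic expressions for the surface tension. The formula of Kirkwood and Buff \cite{KB} is the integrated difference between the normal and the tangential pressure. In our model, with the temperature set to $1$, it reads
\begin{equation}\label{eq:KB}
\g_{\KB}=\int dx_3\int_{\mathbb S^2}(n_3^2-n_1^2)\,\rho_{+-}(x,x+n)\,dn.
\end{equation}
The formula of Triezenberg and Zwanzig \cite{TZ} is
\begin{equation}\label{eq:TZ}
\g_{\TZ}=\frac14\sum_{a,b}\int dx_3\int|x'-y'|^2\rho_a'(x_3)\,\rho_b'(y_3)\,c_{ab}(x,y)\,dy,
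\end{equation}
where the \emph{direct correlation function} $c_{ab}$ solves the Ornstein--Zernike equation
\begin{equation}\label{eq:OZ}
h_{ab}(x,y)=\rho_a(x)c_{ab}(x,y)\rho_b(y)+\rho_a(x)\sum_{d=\pm}\int c_{ad}(x,t)h_{db}(t,y)\,dt.
\end{equation}
A third expression goes back to \cite{Wertheim} and \cite{KPR}:
\begin{equation}\label{eq:W}
\g_{\rm W}=\frac{g^2}4\int dx_3\int|x'-y'|^2G(x,y)\,dy.
\end{equation}

These should be compared with the thermodynamic definitions. Let $Z(\z)$ be the probability that two independent Poisson processes with intensities $\z_\pm$ have no conflict. This is the partition function divided by that of the ideal gas. With $Q_L=[0,L]^2$ set
\[
f(g)=\lim_{L\to\infty}\frac{\log Z(z_\pm\1_{Q_L\times\R})}{L^2},\qquad
\psi(u)=\lim_{L\to\infty}\frac{\log Z(ze^{\pm u}\1_{[0,L]^3})}{L^3}.
\]
The \emph{excess free energy} per unit area is
\[
\g_{\rm ex}(g)=\int\psi(gx_3)\,dx_3-f(g).
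\]
In zero field the interface is created by boundary conditions. Let $Z^{+b}_{L,K}$ be the value of $Z$ in $Q_L\times\R$ when only plus particles are allowed above the height $K$, only particles of species $b$ are allowed below $-K$, and all non-zero activities equal $z$. The \emph{surface tension} is
\[
\tau=\lim_{K\to\infty}\tau_K,\qquad \tau_K=\lim_{L\to\infty}L^{-2}\log\big(Z^{++}_{L,K}/Z^{+-}_{L,K}\big).
\]

The agreement of \eqref{eq:KB} and \eqref{eq:TZ} for this model was checked in the mean-field approximation in \cite{LRT}, see also \cite[Ch.~5]{RW}. For general fluids it was derived by Schofield \cite{Schofield} and by Waldor and Wolf \cite{WW}. These derivations are formal. They take for granted that the correlations decay, that \eqref{eq:OZ} can be solved, and that the limit $g\to0$ is harmless. The last point is delicate, because the range of correlations is predicted to diverge in this limit \cite{Wertheim}, and the validity of \eqref{eq:TZ} has been debated on these grounds, see \cite{ReqW}, \cite{WvS}. The rigorous results known to us concern the thermodynamic surface tension, mostly on lattices (e.g.\ \cite{BLP}), and the direct correlation function at low density (e.g.\ \cite{KT}). We know of no proof of \eqref{eq:KB} or \eqref{eq:TZ} for a fluid with a phase transition. We give one here.

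\begin{thm}\label{thm:1}
Let $z>0$ and $0<g\le1$ be arbitrary.
\begin{enumerate}
\item The activities \eqref{eq:grav} admit exactly one Gibbs measure. There is an $\e>0$ such that for every $A>0$,
\begin{equation}\label{eq:clust}
|h_{ab}(x,y)|\le C(z,g,A)\,e^{-\e|x'-y'|-A|x_3|-A|y_3|}.
\end{equation}
\item Equation \eqref{eq:OZ} has exactly one solution for which $\sqrt{\rho_a(x)}\,c_{ab}(x,y)\sqrt{\rho_b(y)}$ is the kernel of a bounded operator on $L^2(\R^3;\mathbb C^2)$.
\item The integrals \eqref{eq:KB}, \eqref{eq:TZ}, \eqref{eq:W} converge absolutely, and
\[
\g_{\KB}=\g_{\TZ}=\g_{\rm W}.
\]
\end{enumerate}
\end{thm}

Denote this common value by $\g(g)$.

\begin{thm}\label{thm:2}
For every $z>0$ the limits $f,\psi,\tau_K,\tau$ exist. The function $\g(g)$ is non-negative, continuous and non-decreasing, and
\begin{equation}\label{eq:ex}
\g_{\rm ex}(g)=\frac1g\int_0^g\g(s)\,ds.
\end{equation}
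In particular, $\g(g)$ and $\g_{\rm ex}(g)$ decrease to the same limit as $g\downarrow0$. There are absolute constants $z_0,c>0$ such that for $z\ge z_0$,
\[
\lim_{g\downarrow0}\g_{\KB}=\lim_{g\downarrow0}\g_{\TZ}=\tau\ge cz.
\]
\end{thm}

We shall see that $G\ge0$, so one can define the transverse correlation length $\xi$ by
\[
4\xi^2=\int dx_3\int|x'-y'|^2G\,dy\,\Big/\int dx_3\int G\,dy.
\]

\begin{cor}\label{cor:xi}
If $z\ge z_0$, then $\xi$ lies between two positive multiples of $g^{-1/2}$ for all $g\in(0,1]$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{thm:1} and formula \eqref{eq:ex} are not perturbative. They hold at all activities, including those where the bulk phase diagram is unknown.
\item Corollary \ref{cor:xi} is the divergence predicted in \cite{Wertheim}. Theorem \ref{thm:2} shows that it does not spoil formula \eqref{eq:TZ}.
\item We identify the limit with $\tau$ only for large $z$. The field \eqref{eq:grav} sweeps out the whole curve $\z_+\z_-=z^2$, so a second bulk transition on this curve could contribute to $\g$. For intermediate $z$ the absence of such transitions is a separate conjecture, see \cite{DH}.
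\end{enumerate}
\end{rem}

The proof starts from the fact that the hard core does not feel a rigid displacement of neighbouring particles. If the particles are moved along a vector field $X$, the singular interaction enters only through the strain $n\cdot(X(y+n)-X(y))$, $|n|=1$. Take $X=\varphi(y')e_3$ with a slowly varying $\varphi$, and compare two stochastically ordered Gibbs measures. The work of gravity then has a definite sign and dominates the strain term. This gives uniqueness and \eqref{eq:clust}. Once the decay is known, a quadratic field $X$ yields $\g_{\KB}=\g_{\rm W}$. The algebra in this step, and in the passage to $\g_{\TZ}$, is that of the physics papers cited above.

For the limit $g\to0$ we cannot rely on decay, which is not uniform in $g$. Instead we show that $gf(g)$ is concave and that its derivative is $-\g(g)$. The concavity comes from positive correlations combined with translation invariance. A similar mechanism is familiar in discrete convex analysis \cite{Murota}.

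Sect.~\ref{sect:apriori} collects the monotonicity properties of the model and some a priori bounds. In Sect.~\ref{sect:force} we derive the balance of forces and deduce uniqueness and clustering. The sum rules are obtained in Sect.~\ref{sect:sum}, and Theorem \ref{thm:1} is completed in Sect.~\ref{sect:dcf}. Sect.~\ref{sect:free} deals with the free energy, and Sect.~\ref{sect:large} with large activities.

\textbf{Notation.}
\emph{Correlations.} We write $u_a(x)=\mu(v_a(x))$, so that $\rho_a=\z_au_a$. For $|n|=1$ we put $\ka_a(x,n)=\rho_{a,-a}(x,x+n)$ and $\ka=\ka_+$. Thus $\ka_-(x,n)=\ka(x+n,-n)$. We also use
\[
\tilde\rho=\sum_a(\rho_a-\z_a),\qquad \tilde m=\sum_aa(\rho_a-\z_a).
\]

\emph{Geometry.} The symbol $dn$ is the area element of $\mathbb S^2$, and $r=|x'-y'|$. A \emph{box} is a product of three intervals of length at least $1$; the vertical one may be $\R$.

\emph{Bounds.} The notation $\lesssim$ hides a constant that may depend on $z$ and on the exponent $A$. Dependence on $g$ is allowed only in Lemma \ref{lem:clust} and in Sect.~\ref{sect:sum} and \ref{sect:dcf}.

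\section{Gibbs measures and a priori bounds}\label{sect:apriori}

\subsection{Monotonicity}
Write $\om\preceq\om'$ if $\om_+\subset\om'_+$ and $\om_-\supset\om'_-$, and use the same symbol for the induced stochastic order. Write $\z\preceq\z'$ if $\z_+\le\z_+'$ and $\z_-\ge\z_-'$. The following facts are standard, see \cite{LM}, \cite{CCK}, \cite[Sect.~2]{DH}. They follow from the comparison theorem of \cite{GK}, which does not require constant activities.

\begin{prop}\label{prop:mono}
For every $\z$ there are a minimal and a maximal Gibbs measure, $\mu^{\min}\preceq\mu^{\max}$, and both increase with $\z$. If one of the activities has bounded support, the Gibbs measure is unique and equals the Poisson law conditioned on the absence of conflicts. As bounded sets $\Lambda$ increase to $\R^3$, the Gibbs measures for $(\z_+,\z_-\1_\Lambda)$ decrease to $\mu^{\max}$, and those for $(\z_+\1_\Lambda,\z_-)$ increase to $\mu^{\min}$.
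\end{prop}

Let $\mu^{x,a}$ be the Gibbs measure $\mu$ conditioned on $v_a(x)=1$. It is a Gibbs measure for the activities obtained by setting $\z_{-a}=0$ on $B(x,1)$. If $\mu$ is maximal, then so is $\mu^{x,a}$, by the last part of Proposition \ref{prop:mono}. Hence
\begin{equation}\label{eq:palm}
\mu^{x,-}\preceq\mu\preceq\mu^{x,+}.
\end{equation}
When two Gibbs measures $\nu$ and $\mu$ are compared, $\de$ denotes the value of a quantity for $\nu$ minus its value for $\mu$, and $\de m=\de\rho_+-\de\rho_-$. For $\nu=\mu^{x,a}$, formula \eqref{eq:corr} gives
\begin{equation}\label{eq:hpalm}
h_{ab}(x,y)=\rho_a(x)\,\de\rho_b(y).
\end{equation}
Together with \eqref{eq:palm} this shows that $G\ge0$ for maximal measures.

The next lemma is a version of a familiar consequence of monotonicity, cf.\ \cite{Newman}.

\begin{lem}\label{lem:dom}
Suppose that $\mu$ and $\nu$, as well as their activities, are ordered. Then $\de m$ has constant sign, $|\de m|=|\de\rho_+|+|\de\rho_-|$, and
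\[
|\de u_a(y)|\le\int_{B(y,1)}|\de m|,\qquad
\big|(\nu-\mu)\big(v_+(y)v_-(y+n)\big)\big|\le\int_{B(y,2)}|\de m|.
\]
\end{lem}

\begin{proof}
The function $av_a(y)$ is increasing, so $\de\rho_+$ and $-\de\rho_-$ have the same constant sign. Under an ordered coupling, the integral of $|\de m|$ over a set is the expected number of particles in that set which belong to only one of the two configurations. The observables can differ only if the ball in question contains such a particle.
\end{proof}

\subsection{Decay in the vertical direction}
We treat two fields at once: the \emph{gravitational} field $V=gx_3$ and the auxiliary \emph{reflected} field $V=g|x_3|$. From now on $z_a=ze^{aV}$. We consider activities $\z_a=z_a\1_{D_a}$ of three kinds:
\begin{enumerate}
\item[(a)] $D_+=D_-=\R^3$;
\item[(b)] $D_+=D_-$ is a box;
\item[(c)] $V=g|x_3|$, $D_+=\R^3$, and $D_-$ is a box.
\end{enumerate}

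\begin{lem}\label{lem:vert}
For every such Gibbs measure, every $A\ge0$, and $x\in D_a$, $y\in D_b$,
\begin{gather}
u_a(x)\lesssim e^{AaV(x)},\qquad 1-u_a(x)\lesssim e^{-AaV(x)},\label{eq:u}\\
|\rho_a(x)-z_a(x)|\lesssim e^{-|V(x)|},\qquad \ka_a(x,n)\lesssim e^{-A|V(x)|},\label{eq:ka}\\
|\Cov(v_a(x),v_b(y))|+|h_{ab}(x,y)|\lesssim e^{-A|V(x)|-A|V(y)|}.\label{eq:hvert}
\end{gather}
The constants do not depend on $g$ or on the box. If finitely many unit balls are removed from $D_\pm$, then \eqref{eq:u} and \eqref{eq:ka} remain true outside a bounded set.
\end{lem}

\begin{proof}
Let $x\in D_-$. If $B(x,2)$ contains no minus particle, then, given $\om_-$, the number of plus particles in $B(x,1)$ is Poisson with mean $\gtrsim e^{V(x)}$. Hence, for some $c>0$,
\[
u_-(x)\le\exp\big(-ce^{V(x)}\big)+\int_{B(x,2)\cap D_-}ze^{-V}u_-.
\]
Since $|\nabla V|\le1$, induction on the integer $A$ gives $u_-\lesssim e^{-AV}$. The bound for $u_+$ is symmetric in cases (a), (b) and trivial in case (c). Next, $1-u_a(x)\le\int_{B(x,1)}\rho_{-a}$, which completes \eqref{eq:u}. Only a bounded neighbourhood of $x$ has been used, so the last claim of the lemma will follow as well.

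The bounds \eqref{eq:ka} follow from \eqref{eq:u} and $\ka(x,n)\le ez^2\min\{u_+(x),u_-(x+n)\}$. The variance of $v_a(x)$ is $\lesssim e^{-A|V(x)|}$ for every $A$, which gives the bound on the covariance. Finally, $h_{ab}$ equals $z_az_b\Cov(v_a,v_b)$ if $(x,a)$, $(y,b)$ are not in conflict, and $-z_az_bu_au_b$ if they are. In both cases \eqref{eq:hvert} follows.
\end{proof}

\section{The balance of forces}\label{sect:force}

\subsection{The basic identity}
The next lemma is a form of the Yvon--Born--Green equation.

\begin{lem}\label{lem:force}
Let $\z$ be of kind (a), (b) or (c), possibly with finitely many unit balls removed from $D_\pm$. Then $u_a$ is locally Lipschitz, and
\begin{equation}\label{eq:grad}
\nabla u_a(x)=-\int n\,\z_{-a}(x+n)\,\mu\big(v_a(x)v_{-a}(x+n)\big)\,dn,
\end{equation}
unless $x$ is the centre of a ball removed from $D_{-a}$. For every compactly supported Lipschitz vector field $X$,
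\begin{equation}\label{eq:force}
\sum_a\int u_a\dv(\z_aX)+\iint\ka(y,n)\,n\cdot\big(X(y+n)-X(y)\big)\,dn\,dy=0,
\end{equation}
where $\dv(\z_aX)$ is understood as a measure.
\end{lem}

\begin{proof}
Each species is dominated by a Poisson process, so expectations of products of the $v_a$ are locally Lipschitz in the points. For small $t\in\R^3$ let $S_1=B(x+t,1)\setminus B(x,1)$ and $S_2=B(x,1)\setminus B(x+t,1)$. These sets contain two or more particles with probability $O(|t|^2)$. By the Mecke formula, $u_a(x)-u_a(x+t)$ therefore equals
\[
\int_{S_1}\z_{-a}(y)\mu\big(v_a(x)v_{-a}(y)\big)dy-\int_{S_2}\z_{-a}(y)\mu\big(v_a(x+t)v_{-a}(y)\big)dy+O(|t|^2).
\]
The signed thickness of $S_1\cup S_2$ at $x+n$ is $n\cdot t+O(|t|^2)$, and $\z_{-a}$ is continuous at almost every point of the sphere. This gives \eqref{eq:grad}. Integrating by parts, we get
\[
\int u_a\dv(\z_aX)=\iint\ka_a(y,n)\,n\cdot X(y)\,dn\,dy.
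\]
Summing over $a$ and using $\ka_-(y,n)=\ka(y+n,-n)$ we obtain \eqref{eq:force}.
\end{proof}

From now on, in case (a), $\mu$ denotes the maximal Gibbs measure unless stated otherwise. It is invariant under horizontal Euclidean motions. By \eqref{eq:grad},
\begin{equation}\label{eq:ybg}
\p_3\rho_a-aV'\rho_a=-\int n_3\,\ka_a\,dn.
\end{equation}
Using $\ka_-(x,n)=\ka(x+n,-n)$ once more, we deduce that
\begin{equation}\label{eq:n3}
\sum_a\int x_3\big(\rho_a'-aV'\rho_a\big)dx_3=\iint n_3^2\,\ka\,dn\,dx_3.
\end{equation}

Let $S$ consist of one labelled point $(x,a)$, or of two labelled points of different species. Let $\nu$ be $\mu$ conditioned on $v_a(x)=1$ for all $(x,a)\in S$. Subtracting the identities \eqref{eq:force} for $\nu$ and $\mu$, we get
\begin{multline}\label{eq:diff}
\sum_b\int\de\rho_b\,(\dv X+bV'X_3)\,dy\\
+\iint\de\ka(y,n)\,n\cdot\big(X(y+n)-X(y)\big)\,dn\,dy+J(X)=0.
\end{multline}
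The last term comes from the boundaries of the removed balls:
\[
J(X)=\sum_{(x,a)\in S}\int\z_{-a}(x+n)\,\nu\big(v_{-a}(x+n)\big)\,n\cdot X(x+n)\,dn.
\]
If $S=\{(x,a)\}$, then $\rho_a(x)J(X)=\int\ka_a(x,n)\,n\cdot X(x+n)\,dn$. In this case Lemma \ref{lem:dom} and the bound $z_+(y)z_-(y+n)\le ez^2$ also give
\begin{equation}\label{eq:dka}
|\de\ka(y,n)|\le ez^2\int_{B(y,2)}|\de m|+\ka(y,n)\1_{B(x,2)}(y).
\end{equation}
For the pair $\mu^{\max}$, $\mu^{\min}$, formulas \eqref{eq:diff} and \eqref{eq:dka} hold without their last terms.

\subsection{Uniqueness and clustering}

\begin{lem}\label{lem:clust}
Let $V=gx_3$. Then the Gibbs measure in $\R^3$ is unique, and \eqref{eq:clust} holds. Moreover, there is an $\e_0>0$ such that for $\nu=\mu^{x,a}$,
\begin{equation}\label{eq:L1}
\int e^{\e_0|x'-y'|}\,|\de m(y)|\,dy\lesssim e^{|V(x)|}.
\end{equation}
\end{lem}

\begin{proof}
Let $0<\e_0\le1$ and $R>0$, and put
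\[
X(y)=\varphi(y')e_3,\qquad \varphi(y')=\exp\big(\e_0\min\{r,2R-r\}\big),\qquad r=|x'-y'|.
\]
The function $\varphi$ decays exponentially, and by Lemma \ref{lem:vert} so do $\de\rho_b$ and $\de\ka$ as functions of $y_3$. Thus \eqref{eq:diff} extends to this field, and all integrals below are finite.

We have $\dv X=0$ and $|\nabla\varphi|\le\e_0\varphi$. Since $\de m$ has constant sign, \eqref{eq:diff} and \eqref{eq:dka} give
\[
g\int\varphi\,|\de m|\,dy\le C_1\e_0\int\varphi\,|\de m|\,dy+C_2\big(1+z_{-a}(x)\big),
\]
where $C_1,C_2$ depend only on $z$. Choose $\e_0\le g/(2C_1)$. For the pair $\mu^{\max}$, $\mu^{\min}$ the last term is absent, so $\de m=0$. Ordered measures with equal intensities coincide, which proves uniqueness. For $\nu=\mu^{x,a}$, letting $R\to\infty$ gives \eqref{eq:L1}.

If $r\ge2$, then \eqref{eq:hpalm}, Lemma \ref{lem:dom} and \eqref{eq:L1} yield
\[
|h_{ab}(x,y)|=\rho_a(x)z_b(y)|\de u_b(y)|\lesssim e^{2|V(x)|+|V(y)|-\e_0r}.
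\]
The geometric mean of this bound and \eqref{eq:hvert} is \eqref{eq:clust} with $\e=\e_0/2$. For $r<2$ the bound \eqref{eq:hvert} suffices.
\end{proof}

\section{Sum rules}\label{sect:sum}

In this section $V$ is either of the two fields and $\mu$ is the maximal Gibbs measure in $\R^3$. We define $\g_{\KB}$ by \eqref{eq:KB} in both cases. The integral converges by \eqref{eq:ka}.

\begin{thm}\label{thm:sum}
Suppose that for some $\e>0$,
\begin{equation}\label{eq:H}
|h_{ab}(x,y)|\lesssim e^{-\e|x'-y'|-|V(x)|-|V(y)|}.
\end{equation}
Then
\begin{gather}
\sum_bb\int V'(y_3)h_{ab}(x,y)\,dy=\rho_a'(x_3)-aV'(x_3)\rho_a(x_3),\label{eq:wert}\\
\g_{\KB}=\frac14\int dx_3\int|x'-y'|^2\,V'(x_3)V'(y_3)\,G(x,y)\,dy.\label{eq:second}
\end{gather}
\end{thm}

Formula \eqref{eq:wert} is the sum rule of \cite{Wertheim} and \cite{LMB}.

\begin{proof}
Let $\nu=\mu^{x,a}$ and put $t_a(x;y,n)=\rho_a(x)\,\de\ka(y,n)$. By \eqref{eq:hpalm}, \eqref{eq:dka} and \eqref{eq:ka}, the function $t_a$ also satisfies \eqref{eq:H}. Hence \eqref{eq:diff} extends to polynomial vector fields, and all changes in the order of integration below are justified. Taking $X=e_3$ and using \eqref{eq:ybg}, we get \eqref{eq:wert}.

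We need the analogue of \eqref{eq:wert} for a pair in contact. Let $S=\{(y,+),(y+n,-)\}$, and let $\nu$ be the corresponding conditioned measure. Both $\nu$ and $\mu$ lie between $\mu^{y+n,-}$ and $\mu^{y,+}$, so $\de\rho_b$ is integrable by \eqref{eq:H}. Comparing each of $\nu,\mu$ with $\mu^{y,+}$ by means of Lemma \ref{lem:dom}, we see that $\de\ka$ is integrable too. Thus \eqref{eq:diff} holds for $X=e_3$.

Apply \eqref{eq:grad} to $u_+$ under $\mu^{y+n,-}$ and to $u_-$ under $\mu^{y,+}$. This shows that
\[
J(e_3)=-\p_{y_3}\log\mu\big(v_+(y)v_-(y+n)\big).
\]
Furthermore, by \eqref{eq:corr} we have $\ka(y,n)\,\de\rho_a(x)=t_a(x;y,n)$. Consequently,
\begin{equation}\label{eq:pair}
\sum_aa\int V'(x_3)\,t_a(x;y,n)\,dx=\p_3\ka(y,n)-\big(V'(y_3)-V'(y_3+n_3)\big)\ka(y,n).
\end{equation}

Now return to $\nu=\mu^{x,a}$ and take
\[
X(y)=\tfrac12(y_1-x_1)^2e_3-(y_1-x_1)\,y_3\,e_1.
\]
The symmetric part of $\nabla X$ is $-y_3\,e_1\otimes e_1$. Therefore
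\[
\dv X=-y_3,\qquad n\cdot\big(X(y+n)-X(y)\big)=-n_1^2(y_3+n_3/2),\qquad X(x)=0.
\]
After multiplication by $\rho_a(x)$, identity \eqref{eq:diff} becomes
\begin{multline*}
\frac12\sum_bb\int(y_1-x_1)^2V'(y_3)h_{ab}\,dy=\sum_b\int y_3h_{ab}\,dy\\
+\iint n_1^2(y_3+n_3/2)\,t_a\,dn\,dy+\int n_1^2(x_3+n_3/2)\,\ka_a(x,n)\,dn.
\end{multline*}
Multiply by $aV'(x_3)$, sum over $a$ and integrate in $x_3$. By rotation invariance the left-hand side becomes the right-hand side of \eqref{eq:second}.

In the first two terms on the right, horizontal invariance allows us to replace $dx_3\,dy$ by $dy_3\,dx$. The first term then equals $\iint n_3^2\ka\,dn\,dy_3$, by \eqref{eq:wert} and \eqref{eq:n3}. The third term equals
\[
\iint n_1^2(y_3+n_3/2)\big(V'(y_3)-V'(y_3+n_3)\big)\ka(y,n)\,dn\,dy_3.
\]
By \eqref{eq:pair}, the second and third terms therefore add up to
\[
\iint n_1^2(y_3+n_3/2)\,\p_3\ka\,dn\,dy_3=-\iint n_1^2\,\ka\,dn\,dy_3.
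\]
This proves \eqref{eq:second}.
\end{proof}

\section{The direct correlation function: proof of Theorem \ref{thm:1}}\label{sect:dcf}

Let $V=gx_3$. Lemma \ref{lem:clust} and Theorem \ref{thm:sum} give part (1) of Theorem \ref{thm:1} and the equality $\g_{\KB}=\g_{\rm W}$. It remains to study \eqref{eq:OZ}. Introduce
\[
N_{ab}(x,y)=\frac{h_{ab}(x,y)}{\sqrt{\rho_a(x)\rho_b(y)}},\qquad M_{ab}(x,y)=\sqrt{\rho_a(x)}\,c_{ab}(x,y)\sqrt{\rho_b(y)}.
\]
In operator form, \eqref{eq:OZ} reads $(I-M)(I+N)=I$. Let $w_a=1+z_a$.

\begin{lem}\label{lem:N}
With $\eta=\e_0/4$ we have
\begin{equation}\label{eq:HS}
\sum_{a,b}\int dx_3\int e^{\eta r}\,w_a(x)^2w_b(y)^2N_{ab}(x,y)^2\,dy<\infty.
\end{equation}
Furthermore, $I+N\ge\frac12$ on $L^2(\R^3;\mathbb C^2)$.
\end{lem}

\begin{proof}
By \eqref{eq:hpalm} with the two points interchanged, $|h_{ab}(x,y)|\le z_a(x)\rho_b(y)$. Hence
\[
N_{ab}(x,y)^2\le|h_{ab}(x,y)|/u_a(x).
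\]
If $aV(x)\ge0$, then $u_a(x)\ge\exp(-\int_{B(x,1)}z_{-a})\gtrsim1$. So this region gives a finite contribution to \eqref{eq:HS}, by \eqref{eq:clust}. The same is true of the region $bV(y)\ge0$.

In the remaining region the weights are bounded. With $\nu=\mu^{x,a}$ we have there
\[
N_{ab}^2\le ze^{-|V(x)|}|\de\rho_b(y)|,\qquad |\de\rho_b(y)|\le ze^{-|V(y)|}.
\]
Use the last bound for $r\le|V(x)|/\e_0$, and use \eqref{eq:L1} for larger $r$. The integral in $y$ is then $\lesssim(1+V(x)^2)e^{-3|V(x)|/4}$, which is integrable in $x_3$. This proves \eqref{eq:HS}, and in particular $N$ is bounded.

Let $\phi_\pm$ be real, bounded and compactly supported. The random variable $\sum_a\sum_{x\in\om_a}\phi_a(x)\rho_a(x)^{-1/2}$ has variance $\langle\phi,(I+N)\phi\rangle$. Its conditional variance given $\om_{-a}$ has expectation $\|\phi_a\|^2$, since $\om_a$ is conditionally Poisson. So the variance is at least $\max_a\|\phi_a\|^2\ge\|\phi\|^2/2$.
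\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\mathfrak h=L^2(\R;\mathbb C^2)$. For an operator $T$ on $\mathfrak h$ let $\tn T$ be the Hilbert--Schmidt norm of $wTw$, so that $\|T\|\le\tn T$. The Fourier transform of $N$ in $x'-y'$ is a family of operators $\hat N(k)$ on $\mathfrak h$. By \eqref{eq:HS} it is analytic for $k=p+iq\in\mathbb C^2$, $|q|<\eta/2$. For $|q|\le\eta/4$ it is bounded in the norm $\tn{\cdot}$, and
\[
\tn{\hat N(p+iq)-\hat N(p)}\lesssim|q|,\qquad \int\tn{\hat N(p+iq)}^2\,dp\lesssim1.
\]
By Lemma \ref{lem:N} and continuity, $I+\hat N(p)\ge\frac12$ for all real $p$. Hence $\|(I+\hat N(k))^{-1}\|\le4$ in a narrower strip. There we define
\[
\hat M=I-(I+\hat N)^{-1}=\hat N-\hat N(I+\hat N)^{-1}\hat N.
\]
The second expression gives $\tn{\hat M}\le\tn{\hat N}+4\tn{\hat N}^2\lesssim\tn{\hat N}$. By the Paley--Wiener theorem, $\hat M$ is the transform of a kernel $M$ that satisfies \eqref{eq:HS} with a smaller $\eta>0$. This kernel solves \eqref{eq:OZ}. It is the only bounded solution because $I+N$ is invertible. Part (2) is proved.

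Put $s_a=ag\sqrt{\rho_a}$ and $\ell_a=\rho_a'/\sqrt{\rho_a}$. Since $\rho_a/w_a^2$ is integrable, $s\in w\mathfrak h$. The operators $\hat N$, $\hat M$ and their derivatives map $w\mathfrak h$ into its dual space $w^{-1}\mathfrak h$. The sum rule \eqref{eq:wert} says that $\ell=(I+\hat N(0))s$. Therefore $\ell\in w\mathfrak h$ and $(I-\hat M(0))\ell=s$. By the Schwarz inequality \eqref{eq:TZ} converges absolutely, and
\[
\g_{\TZ}=-\tfrac14\langle\ell,\Delta\hat M(0)\ell\rangle,\qquad \g_{\rm W}=-\tfrac14\langle s,\Delta\hat N(0)s\rangle.
\]
Both $\hat N$ and $\hat M$ are even in $k$. Applying $\Delta$ to the identity $\hat M=\hat N-\hat M\hat N$ at $k=0$, we get
\[
\Delta\hat M(0)\,(I+\hat N(0))=(I-\hat M(0))\,\Delta\hat N(0).
\]
Apply this to $s$ and pair with $\ell$. As $\hat M(0)$ is symmetric, the result is $\g_{\TZ}=\g_{\rm W}$.
\end{proof}

\section{The free energy}\label{sect:free}

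\subsection{Thermodynamic limits}
Let $\z^t$ be a smooth family of activities such that all $\z^t_-$ are supported in one bounded set. Differentiating the series for $Z$ we find
\begin{equation}\label{eq:var}
\frac d{dt}\log Z(\z^t)=\sum_a\int\dot\z_a^t\,(u_a-1)\,dx.
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
|\log Z(\z)-\log Z(\z')|\le\sum_a\int|\z_a-\z_a'|\,dx,
\end{equation}
and by monotone convergence this extends to boxes of infinite height.

Write $Z(\Lambda)=Z(z_\pm\1_\Lambda)$, where for the moment $V$ is any function of $x_3$ with $|V'|\le1$. Every conflict involves a particle whose species $a$ and position $x$ satisfy $aV(x)\le1$. Remove all such particles from $\Lambda$, or only those within distance $1$ of a coordinate plane that cuts $\Lambda$ into boxes $\Lambda_1,\Lambda_2$ along a section $\Sigma$. Then \eqref{eq:lip} gives
\begin{equation}\label{eq:cut}
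|\log Z(\Lambda)|\lesssim\int_\Lambda e^{-|V|},\qquad
\Big|\log\frac{Z(\Lambda)}{Z(\Lambda_1)Z(\Lambda_2)}\Big|\lesssim\int_\Sigma e^{-|V|}.
\end{equation}
By this almost additivity the limits $\psi$ and $f$ exist, and so does the analogue $f_*$ of $f$ for the reflected field. The function $\psi$ is even. Let $\Psi=\int\psi(u)\,du$. We claim that
\begin{equation}\label{eq:Psi}
\lim_{g\to0}gf(g)=\lim_{g\to0}gf_*(g)=\Psi.
\end{equation}
Indeed, cut the system into cubes of side $l\le1/g$. By \eqref{eq:cut} this changes $gf$ and $gf_*$ by $O(1/l)$. For fixed $l$ and $g\to0$, the resulting Riemann sums tend to
\[
\int l^{-3}\log Z(ze^{\pm u}\1_{[0,l]^3})\,du,
\]
by \eqref{eq:lip} and dominated convergence. This integral is $\Psi+O(1/l)$, again by \eqref{eq:cut}. Letting $l\to\infty$ proves \eqref{eq:Psi}.

\subsection{The virial identity and concavity}

\begin{lem}\label{lem:vir}
The function $gf(g)$ is locally Lipschitz on $(0,1]$, and $(gf)'=-\g_{\KB}$ almost everywhere. The same holds for $gf_*(g)$ and the reflected field.
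\end{lem}

\begin{proof}
Let $\Lambda=[0,L_1]\times[0,L]\times[-L,L]$. Use the activities (b) for the gravitational field and (c) for the reflected one. The choice between (b) and (c) does not affect $f_*$, as one sees by removing the minus particles near $\p\Lambda$ and using \eqref{eq:lip}. By \eqref{eq:lip} the truncation of the height is immaterial as well. We write $f$ in both cases.

By \eqref{eq:var}, $\p_{L_1}\log Z$ is the integral of $z_a(u_a-1)$ over the face $x_1=L_1$, summed over the species confined to $\Lambda$. Identity \eqref{eq:force} remains true with $u_a-1$ in place of $u_a$. Apply it to a field that equals $x_1e_1$ in a large neighbourhood of $\Lambda$. The only surface term is the one on the face $x_1=L_1$, so
\[
L_1\p_{L_1}\log Z=\int\Big(\tilde\rho+\int n_1^2\ka\,dn\Big)dx.
\]
Formula \eqref{eq:var} also gives $g\,\p_g\log Z=\int V\tilde m\,dx$.

At a fixed height, the integrands converge to those of $\mu$ as the distance to $\p\Lambda$ tends to infinity. In case (c) this follows from Proposition \ref{prop:mono} and Lemma \ref{lem:dom}. In case (b) we also use uniqueness, and the fact that the activities lie between $(z_+\1_\Lambda,z_-)$ and $(z_+,z_-\1_\Lambda)$. The bounds \eqref{eq:ka} are uniform in $\Lambda$.

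Integrate the first identity over $\sqrt L\le L_1\le L$, and the second one, with $L_1=L$, over an interval of values of $g$. Dividing by $L^2$ and letting $L\to\infty$, we obtain
\[
f=\int\Big(\tilde\rho+\int n_1^2\ka\,dn\Big)dx_3,\qquad gf'=\int V\tilde m\,dx_3\quad\text{a.e.}
\]
The left-hand side of \eqref{eq:n3} equals $\int x_3(\tilde\rho'-V'\tilde m)\,dx_3$, and $x_3V'=V$. Hence
\[
-gf'=\int\Big(\tilde\rho+\int n_3^2\ka\,dn\Big)dx_3.
\]
Subtracting the formula for $f$ gives $-(gf)'=\g_{\KB}$.
\end{proof}

\begin{lem}\label{lem:conc}
The function $gf(g)$ is concave.
\end{lem}

\begin{proof}
Let $V=gx_3$. It suffices to show that $gF(g)$ is concave, where $F=\log Z(Q_L\times\R)$. Consider the Poisson law in this cylinder conditioned on the absence of conflicts. We claim that its correlation functions satisfy $G\ge0$ and
\[
F'=\int x_3\tilde m\,dx,\qquad F''=\int x_3^2\tilde\rho\,dx+\iint x_3y_3\,G\,dx\,dy.
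\]
In $Q_L\times[-K,K]$ we have $G\ge0$ by \eqref{eq:palm}, and the two formulas are the usual expressions for the derivatives of a log-partition function. As $K\to\infty$, the conditioning events decrease to an event of positive probability, so the correlation functions converge. The claim follows by Lemma \ref{lem:vert} and dominated convergence.

The field $X=e_3$ is tangent to the walls of the cylinder. Hence \eqref{eq:ybg} and \eqref{eq:diff} hold for it, by Lemma \ref{lem:vert}, and they give \eqref{eq:wert} in the cylinder. Multiplying by $a$ and summing, we get
\begin{equation}\label{eq:zero}
g\int G(x,y)\,dy=\p_3\tilde m(x)-g\tilde\rho(x).
\end{equation}
Now write $2x_3y_3=x_3^2+y_3^2-(x_3-y_3)^2$ and use the symmetry of $G$:
\[
F''=\frac1g\int x_3^2\,\p_3\tilde m\,dx-\frac12\iint(x_3-y_3)^2G\,dx\,dy.
\]
The first term equals $-2F'/g$. Therefore
\[
(gF)''=-\frac g2\iint(x_3-y_3)^2\,G(x,y)\,dx\,dy\le0.\qedhere
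\]
\end{proof}

\begin{cor}\label{cor:ex}
The function $\g(g)$ is non-negative, continuous and non-decreasing, and \eqref{eq:ex} holds.
\end{cor}

\begin{proof}
We have $\g=\g_{\rm W}\ge0$. By Proposition \ref{prop:mono} and uniqueness, the expectation of a bounded increasing local function is both a decreasing and an increasing limit of continuous functions of $g$. Hence it is continuous in $g$. The product $v_+v_-=v_+-v_+(1-v_-)$ is a difference of two such functions. In view of \eqref{eq:ka}, $\g_{\KB}$ is continuous. By Lemmata \ref{lem:vir} and \ref{lem:conc} it is non-decreasing, and by \eqref{eq:Psi},
\[
g\,\g_{\rm ex}(g)=\Psi-gf(g)=\int_0^g\g(s)\,ds.\qedhere
\]
\end{proof}

\subsection{Comparison with boundary conditions}

\begin{lem}\label{lem:tau}
For every $z>0$ the limits $\tau_K$ and $\tau$ exist, and
\[
\tau=\lim_{g\to0}\big(f_*(g)-f(g)\big).
\]
\end{lem}

\begin{proof}
Let $\alpha=(\alpha_+,\alpha_-)$ be functions on $[0,\infty)$ with $\alpha_+\ge z\ge\alpha_-$. Let $Z^{++}(\alpha)$ correspond to the activities $\alpha_a(|x_3|)$ in $Q_L\times\R$. Let $Z^{+-}(\alpha)$ correspond to the same activities with the species interchanged in the lower half-space. Put
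\[
T(\alpha)=\lim_{L\to\infty}L^{-2}\log\big(Z^{++}(\alpha)/Z^{+-}(\alpha)\big).
\]
We use only the following three choices, for which the limit exists by the argument that led to \eqref{eq:cut}:
\[
\alpha^g=(ze^{gt},ze^{-gt}),\qquad \alpha^K=(z,z\1_{t\le K}),\qquad \alpha^{g,K}=(ze^{gt},ze^{-gt}\1_{t\le K}).
\]
Thus $T(\alpha^g)=f_*(g)-f(g)$ and $T(\alpha^K)=\tau_K$.

The functional $T$ is increasing for the order $\preceq$. To see this, truncate the height and interpolate linearly. By \eqref{eq:var} and the reflection symmetry, the derivative of $\log(Z^{++}/Z^{+-})$ is
\[
2\sum_a\int_{x_3>0}\dot\alpha_a\,(u_a^{++}-u_a^{+-})\,dx.
\]
Here $a\dot\alpha_a\ge0$. Also $a(u_a^{++}-u_a^{+-})\ge0$ by Proposition \ref{prop:mono}. So the derivative is non-negative, and
\[
\max\{T(\alpha^g),\tau_K\}\le T(\alpha^{g,K}).
\]
For $\alpha^K$ and $\alpha^{g,K}$ only the heights $|x_3|\le K+1$ matter. By \eqref{eq:lip}, $T(\alpha^{g,K})\to\tau_K$ as $g\to0$, and $T(\alpha^{g,K})\to T(\alpha^g)$ as $K\to\infty$. Consequently,
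\[
\limsup_{g\to0}T(\alpha^g)\le\inf_K\tau_K,\qquad \limsup_{K\to\infty}\tau_K\le\inf_gT(\alpha^g),
\]
and the lemma follows.
\end{proof}

\section{Large activities: proof of Theorem \ref{thm:2}}\label{sect:large}

\subsection{Peierls estimates}
The arguments of this subsection are adaptations of those in \cite{Ruelle} and \cite{CCK}. Let $D_-\subset D_+$ be bounded sets and $\z_a=z\1_{D_a}$. Join two particles if their distance is less than $1$. Relative to the Poisson process of intensity $z$ on $D_+$, the set $\om_+\cup\om_-$ has density proportional to $2^k$, where $k$ is the number of connected components contained in $D_-$. A new point is joined to at most $27$ components, so it lowers $k$ by at most $27$. Conditioning on the configuration outside a bounded set $Y\subset D_+$, we obtain
\begin{equation}\label{eq:empty}
\mu(Y\text{ contains no particle})\le\exp(-2^{-27}z|Y|).
\end{equation}
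This remains true for $D_+=\R^3$. By a \emph{cell} we mean a cube of the lattice $\frac14\mathbb Z^3$. Particles in two touching cells are joined.

\begin{lem}\label{lem:pos}
We have $\tau\ge2^{-29}z-16\log4$.
\end{lem}

\begin{proof}
Let $L,K$ be integers, and take $D_+=Q_L\times[-K-1,K+1]$, $D_-=Q_L\times[-K,K]$. Counting the admissible labellings of the components, we see that $Z^{+-}_{L,K}/Z^{++}_{L,K}$ is the probability that no component meets both layers of $D_+\setminus D_-$. Split $D_+$ into $4L$ vertical slices, each one cell thick. On this event, by planar duality, every slice contains a self-avoiding path of $4L$ empty cells that starts at one lateral side. By \eqref{eq:empty} the probability is at most
\[
\big((8K+8)\,4^{4L}\big)^{4L}\exp(-2^{-29}zL^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mix}
Let $V=g|x_3|$, and let $z$ be larger than an absolute constant. Then the maximal Gibbs measure satisfies
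\[
|\Cov(v_a(x),v_b(y))|\lesssim e^{-|x-y|},
\]
uniformly in $g$.
\end{lem}

\begin{proof}
We may assume that $R=|x-y|-2$ is large. It suffices to treat the measure $\mu$ with the minus species confined to a large bounded set $\Lambda\supset B(x,R)$. Let $\theta$ be one of the increasing functions $v_+(x)$, $1-v_-(x)$. Let $\theta_R$ be its expectation when the minus species is confined to $B(x,R)$.

Condition on $\om_-$ outside $B(x,R)$ and on $\om_+$ outside $B(x,R+1)$. This determines $v_b(y)$. By Proposition \ref{prop:mono}, the conditional expectation of $\theta$ is at most $\theta_R$. Hence
\[
|\Cov(\theta,v_b(y))|\le\theta_R-\mu(\theta).
\]

Let $U=\bigcup_{p\in\om_-}B(p,1)$. The law of $\om_-$ has density proportional to $\exp(-\int_Uz_+)$ relative to a Poisson law, and this density factorizes over the components of $U$. Let $\om^{\rm out}$ be the set of minus particles in those components of $U$ that contain a particle outside $B(x,R)$. Given $\om^{\rm out}$, the other minus particles are distributed as the minus species confined to
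\[
\{p\in B(x,R):\operatorname{dist}(p,\om^{\rm out})\ge2\}.
\]
The expectation of $\theta$ given $\om_-$ depends only on $\om_-\cap B(x,2)$. So if $\om^{\rm out}$ does not meet $B(x,2)$, then the expectation of $\theta$ given $\om^{\rm out}$ is at least $\theta_R$. It follows that $\theta_R-\mu(\theta)\le\mu(E)$, where $E$ is the event that $\om^{\rm out}$ meets $B(x,2)$. This event increases with $\om_-$, and $V\ge0$. Thus it is enough to bound $\mu(E)$ for the activities $(z,z\1_\Lambda)$.

On $E$ some component $U_0$ of $U$ meets $B(x,2)$ and has diameter $d\ge R-2$. Let $\Gamma$ be the boundary of the unbounded component of $\R^3\setminus\overline{U_0}$. It is connected by the Phragm\'en--Brouwer theorem. It has diameter $d$ and lies within distance $d+2$ of $x$.

If $q\in\Gamma$, then $B(q,1)$ contains no minus particle, and $|q-p|=1$ for some $p\in\om_-$. The ball $B(p,1)$ contains no plus particle. Hence $B\big(\frac{p+q}2,\frac12\big)$ is empty, and there is an empty cell within distance $1$ of $q$.

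Among the unit lattice cubes that meet $\Gamma$ there is a self-avoiding path of $j=\lceil d/4\rceil$ touching cubes. Assign to each of them an empty cell as above. There are at most $C^j$ choices of the path and the cells, and at least $cj$ of the cells are distinct, with absolute constants $C,c>0$. By \eqref{eq:empty}, for large $z$,
\[
\mu(E)\le\sum_{j\ge(R-2)/4}C^j\exp(-2^{-33}czj)\lesssim e^{-R}.\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The statements for general $z$ are contained in Sect.~\ref{sect:free}, see Corollary \ref{cor:ex} and Lemma \ref{lem:tau}. Let $z$ be large, and consider the reflected field. Taking the geometric mean of Lemma \ref{lem:mix} and \eqref{eq:hvert} for $|x-y|\ge1$, and using \eqref{eq:hvert} alone otherwise, we get
\[
|h_{ab}(x,y)|\lesssim e^{-|x-y|/2-V(x)-V(y)}
\]
uniformly in $g$. Theorem \ref{thm:sum} therefore applies, and for the reflected field
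\[
|\g_{\KB}|\lesssim g^2\int e^{-g|x_3|}\,dx_3\lesssim g.
\]
By Lemma \ref{lem:vir} and \eqref{eq:Psi}, $f_*(g)=\Psi/g+O(g)$. Hence
\[
\g_{\rm ex}(g)=\Psi/g-f(g)=f_*(g)-f(g)+O(g).
\]
The right-hand side tends to $\tau$ by Lemma \ref{lem:tau}, and $\tau\ge cz$ by Lemma \ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xi}]
By \eqref{eq:wert}, identity \eqref{eq:zero} holds in $\R^3$. Integrating it in $x_3$ gives
\[
\int dx_3\int G\,dy=\sum_a\int z_a(1-u_a)\,dx_3.
\]
By \eqref{eq:ka} this is $\lesssim1/g$. For $0\le gx_3\le1$, the probability that $B(x,2)$ contains no minus particle and $B(x,1)$ contains a plus particle is $\gtrsim1$. So $1-u_-\gtrsim1$ there, and the integral is also $\gtrsim1/g$. The numerator in the definition of $4\xi^2$ equals $4\g(g)/g^2$, and $0<\tau\le\g(g)\le\g(1)$. The corollary follows.
\end{proof}

\end{document}
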